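\documentclass[reqno, oneside, 12pt]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\SL}{\textup{SL}}
\DeclareMathOperator{\dv}{div}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\title[Congruences on a Fixed Progression]{Congruences on a Fixed Progression for Eta-Powers and Eta-Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Define the integers $c_r(n)$ by
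\[
	\sum_{n=0}^\infty c_r(n)q^n := \prod_{n=1}^\infty (1-q^n)^r.
\]
Every positive exponent $r$ admits congruences $c_r(mn+t)\equiv 0 \pmod 2$. We fix $m$ and determine all such congruences for all but finitely many odd $r\geq 1$. They occur only when $r=a+2^eb$ with $a,b\in\{1,3\}$, and they come from residue classes missed by a binary quadratic form. As a consequence, Conjecture B of Keith and Zanello on $p^2$-even eta-powers is false for $p=2$ and for every prime $p\equiv 1\pmod{24}$. These are exactly the primes for which it was left open. We also prove a finiteness theorem for $\eta$-quotients modulo an arbitrary prime.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The powers of Euler's product
\[
	E(q):=\prod_{n=1}^\infty(1-q^n), \qquad E(q)^r=\sum_{n=0}^\infty c_r(n)q^n,
\]
are, up to a power of $q=e^{2\pi iz}$, the powers of the modular form $\eta(z)=q^{1/24}E(q)$. Two of them are theta series. By the identities of Euler and Jacobi,
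\begin{equation}\label{eq:euler-jacobi}
	E(q)\equiv\sum_{n\in P_1}q^n, \qquad E(q)^3\equiv\sum_{n\in P_3}q^n \pmod 2,
\end{equation}
where $P_1:=\{x(3x-1)/2 : x\in\Z\}$ and $P_3:=\{x(x+1)/2: x\in\Z\}$.

We say that a sequence $c(n)$ has a \emph{congruence of step $m$ modulo $\ell$} if, for some $t$, we have $c(n)\equiv0\pmod\ell$ for all $n\equiv t\pmod m$. For negative exponents such congruences are severely restricted. Radu \cite{Radu:sub, Radu:ao} proved that the partition function $c_{-1}(n)$ has none modulo $2$ or $3$, and that modulo a prime $\ell\geq5$ the step must be a multiple of $\ell$. Ahlgren and Kim \cite{AK} (for $\ell=2,3$) and Andersen \cite{Andersen} (for $\ell\geq 5$) obtained corresponding restrictions for large classes of $\eta$-quotients with a pole at $\infty$.

For positive exponents there is no pole, and a theorem of Serre \cite{Serre} provides congruences modulo $2$ for every $r\geq1$. Their steps depend on $r$, however, and one may ask which exponents have a congruence of a given step. Keith and Zanello \cite{KZ} raised this problem in the following form. They call $E^r$ \emph{$p^2$-even} if there is an $s$ with $0\le s<p^2$ such that
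\[
	c_r(p^2n+kp+s)\equiv0\pmod2 \qquad\text{for all $n\geq0$ and $1\leq k\leq p-1$.}
\]
Their Conjecture B asserts that, for every prime $p$, the series $E^r$ is $p^2$-even for infinitely many odd $r\geq1$. They proved this for all odd primes $p\not\equiv1\pmod{24}$ by using the exponents $r=a+2^eb$ with $a,b\in\{1,3\}$, for which
\begin{equation}\label{eq:binary}
	E(q)^r\equiv\sum_{u\in P_a}\sum_{v\in P_b}q^{u+2^ev}\pmod 2.
\end{equation}
In the other direction, they showed that no single progression is even for all of the exponents $2^d-1$. We prove that, with finitely many exceptions, \eqref{eq:binary} accounts for every congruence of a given step.

\begin{thm}\label{thm:powers}
Let $m\geq1$. For all but finitely many odd $r\geq1$, the following are equivalent for every integer $t$.
\begin{enumerate}
\item $c_r(n)\equiv0\pmod 2$ for all $n\equiv t\pmod m$.
\item We have $r=a+2^eb$ with $a,b\in\{1,3\}$ and $e\geq1$, and no element of $P_a+2^eP_b$ is congruent to $t$ modulo $m$.
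\end{enumerate}
\end{thm}

This decides the remaining cases of the conjecture, all in the negative.

\begin{cor}\label{cor:KZ}
Infinitely many odd $r\geq1$ admit a congruence of step $m$ modulo $2$ if and only if $p^2\mid m$ for some odd prime $p\not\equiv1\pmod{24}$. If $p=2$ or $p\equiv1\pmod{24}$, then $E^r$ is $p^2$-even for only finitely many odd $r\geq 1$.
\end{cor}

There is a similar statement for $\eta$-quotients modulo any prime. Fix $N\geq1$ and let $I$ be the set of its positive divisors. For $r=(r_\delta)\in\Z^I$ write
\begin{equation}\label{eq:def-F}
	F_r(q):=\prod_{\delta\mid N}E(q^\delta)^{r_\delta}=\sum_{n=0}^\infty c_r(n)q^n, \qquad f_r(z):=\prod_{\delta\mid N}\eta(\delta z)^{r_\delta}.
\end{equation}
The \emph{weight} of $r$ is $\frac12\sum r_\delta$. We call $r$ \emph{holomorphic} if $f_r$ is holomorphic at every cusp. Given a prime $\ell$, we call $r$ \emph{primitive} if $r\notin\ell\Z^I$.

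\begin{thm}\label{thm:quotients}
Let $\ell\nmid N$ be prime and suppose that $(m,6\ell N)=1$. There is a finite set $\cE\subset\Z^I$ of holomorphic vectors with the following property. If $c_r(n)$ has a congruence of step $m$ modulo $\ell$, then
\[
	r=\ell^ua+\ell^vb \qquad\text{with $a,b\in\cE$ and $u,v\geq0$.}
\]
If $\ell$ is odd, then only finitely many primitive $r$ of non-integral weight have such a congruence.
\end{thm}

We prove both theorems by taking $\ell$-adic limits of exponents. The product $F_\lambda\in\Z_\ell[[q]]$ is defined for every $\lambda\in\Z_\ell^I$, and a congruence which holds along a sequence of exponents holds at its limit. The next theorem identifies the possible limits.

\begin{thm}\label{thm:adic}
Let $\ell\nmid N$ be prime, let $m$ be odd with $(m,\ell N)=1$, and let $\lambda\in\Z_\ell^I$. If $c_\lambda(n)$ has a congruence of step $m$ modulo $\ell$, then $\lambda\in\Z^I$ and $\lambda$ is holomorphic.
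\end{thm}

Once $\lambda$ is known to be integral, its holomorphy follows from the principle, used in \cite{AK, Andersen, Radu:sub, Radu:ao}, that a pole at a cusp obstructs a congruence. Our proof of integrality is related to the work of Mend\`es France and van der Poorten \cite{MFP} on $p$-adic powers of algebraic series. Exponent sets built from powers of the characteristic also appear in Derksen's theorem \cite{Derksen} on the zeros of linear recurrences, although we do not use that theorem.

Since we argue by compactness, we obtain no bound for the exceptional exponents in Theorem~\ref{thm:powers}, and we do not determine the set $\cE$. The examples below show that the shape of the statements cannot be simplified.

\begin{example}
Keith and Zanello \cite{KZ} proved that $c_{21}(49n+14)\equiv0\pmod2$. As $21$ is not of the form $a+2^eb$ with $a,b\in\{1,3\}$, it is one of the exceptions in Theorem~\ref{thm:powers} for $m=49$.
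\end{example}

\begin{example}
Two summands are needed in Theorem~\ref{thm:quotients}. Take $N=1$ and $r=1+\ell^{2e}$. If $\ell\nmid c_r(n)$, then $24n+r$ is a sum of two squares. So all of these exponents have a congruence of step $p^2$ modulo $\ell$, for each prime $p\geq7$ with $p\equiv3\pmod4$.
\end{example}

\begin{example}
The hypothesis $\ell\nmid m$ is needed in Theorems~\ref{thm:quotients} and \ref{thm:adic}. Ramanujan's congruence modulo $5$ implies that $c_\lambda(5n+4)\equiv0\pmod5$ for every $\lambda\in-1+5\Z_5$.
\end{example}

\section{Preliminaries}\label{sec:prelim}

Throughout, $\ell$ is a prime not dividing $N$, the letter $Q$ denotes a power of $\ell$, and $\zeta_n:=e^{2\pi i/n}$. For $\lambda\in\Z_\ell^I$ set
\[
	S_m(\lambda):=\{n\bmod m : c_\lambda(n)\not\equiv0\pmod\ell\}\subseteq\Z/m\Z .
\]
A congruence of step $m$ exists precisely when $S_m(\lambda)\neq\Z/m\Z$. For $\alpha,\beta\in\Z_\ell^I$ we have
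\begin{equation}\label{eq:frobenius}
	F_{\alpha+Q\beta}(q)\equiv F_\alpha(q)F_\beta(q^Q)\pmod\ell .
\end{equation}
In particular, $c_\lambda(n)\bmod\ell$ is a locally constant function of $\lambda$. When $Q$ is large, cancellation in \eqref{eq:frobenius} cannot remove an entire residue class.

\begin{lem}\label{lem:sumset}
Let $m\geq1$ and $\alpha\in\Z_\ell^I$. If $Q$ is sufficiently large in terms of $m$ and $\alpha$, then for every $\beta\in\Z_\ell^I$ we have
\[
	S_m(\alpha+Q\beta)=S_m(\alpha)+Q\,S_m(\beta).
\]
\end{lem}

\begin{proof}
The inclusion $\subseteq$ follows from \eqref{eq:frobenius}. Take $Q$ so large that each class in $S_m(\alpha)$ contains an integer $0\le u<Q$ with $c_\alpha(u)\not\equiv0\pmod \ell$. Given $t$ in the right-hand side, let $v\geq0$ be minimal such that $c_\beta(v)\not\equiv0\pmod\ell$ and $t-Qv\in S_m(\alpha)$. Choose $u$ as above in the class $t-Qv$. Then
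\[
	c_{\alpha+Q\beta}(u+Qv)\equiv\sum_{w=0}^{v}c_\beta(w)\,c_\alpha\big(u+Q(v-w)\big)\pmod\ell .
\]
The terms with $w<v$ vanish modulo $\ell$ by the minimality of $v$, and the term $w=v$ does not.
\end{proof}

For $r\in\Z^I$ and $c\mid N$ define
\[
	B_c(r):=\sum_{\delta\mid N}\frac{(c,\delta)^2}{\delta}\,r_\delta, \qquad B(r):=B_N(r)=\sum_{\delta\mid N}\delta r_\delta .
\]
We use the standard facts about $\eta$-quotients in \cite[Theorems 1.64 and 1.65]{Ono}. The order of $f_r$ at a cusp with denominator $c$ is a positive multiple of $B_c(r)$, so $r$ is holomorphic if and only if every $B_c(r)\geq0$. Suppose that $r\neq0$ is holomorphic. By the valence formula its weight $k$ is positive, and some $B_c(r)$ is positive. Define
\[
	g_r(z):=
	\begin{cases}
		f_r(3z)^8\in M_{8k}(\Gamma_0(9N)) & \text{if $\ell=2$,}\\
		f_r(24z)\in M_k(\Gamma_0(576N),\chi) & \text{if $\ell$ is odd and $k\in\Z$,}
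	\end{cases}
\]
where $\chi$ is a real character. In both cases $g_r$ has integer coefficients, and
\begin{equation}\label{eq:g-r}
	g_r\equiv\sum_{n\geq 0} c_r(n)q^{24n+B(r)}\pmod\ell .
\end{equation}
If $r$ is primitive, then $g_r$ is nonconstant modulo $\ell$. Indeed, if $\delta$ is minimal with $\ell\nmid r_\delta$, then $c_r(\delta)\equiv-r_\delta\pmod\ell$, because $\ell\nmid\delta$.

The next lemma is an instance of Serre's method \cite{Serre}.

\begin{lem}\label{lem:hecke}
Let $g=\sum a_g(n)q^n\in M_k(\Gamma_0(L),\chi)$ have integer coefficients, where $k\geq1$ is an integer and $\chi$ is real.
\begin{enumerate}
\item For every $M\geq1$ there are infinitely many primes $p\equiv1\pmod M$ with $T_pg\equiv2g\pmod\ell$.
\item Suppose that $(m,\ell L)=1$ and that $T_pg$ is nonconstant modulo $\ell$ for some prime $p\nmid\ell L$. Then every class in $(\Z/m\Z)^\times$ contains an $n$ with $\ell\nmid a_g(n)$.
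\end{enumerate}
\end{lem}

\begin{proof}
Let $\T$ be the ring generated by the operators $T_p$ with $p\nmid\ell L$ on $M_k(\Gamma_0(L),\chi)$. It is a finite $\Z$-module, it acts semisimply, and it preserves integrality of coefficients. Each system of eigenvalues has an $\ell$-adic Galois representation of dimension two, unramified outside $\ell L$ (see \cite{DS}). By the Chebotarev density theorem, the traces of these representations give a continuous class function with values in $\T\otimes\Z_\ell$ which sends $\operatorname{Frob}_p$ to $T_p$ and the identity to $2$. So there is a finite Galois extension $\Omega\supseteq\Q(\zeta_{\ell L})$ of $\Q$, unramified outside $\ell L$, such that $T_p\bmod\ell\T$ depends only on the Frobenius class of $p$ in $\Omega$ and equals $2$ when that class is trivial. The primes which split completely in $\Omega(\zeta_M)$ give (1).

For (2), choose $n\geq1$ such that the $n$th coefficient of $T_pg$ is prime to $\ell$. Write $n=n_0\prod p_i^{j_i}$, where the $p_i$ are the distinct prime factors of $n$ not dividing $\ell L$. Then the $n_0$th coefficient of $T_p\prod T_{p_i^{j_i}}\,g$ is prime to $\ell$. By the Hecke recursion, $T_{p^j}\bmod \ell\T$ depends only on $j$ and the Frobenius class of $p$. Let $u\in(\Z/m\Z)^\times$. Since $\Omega\cap\Q(\zeta_m)=\Q$, there are distinct primes $p',p_i'\nmid \ell L$, in the same Frobenius classes as $p,p_i$, with $n_0p'\equiv u$ and $p_i'\equiv1\pmod m$. The integer $n_0p'\prod (p_i')^{j_i}$ has the required properties.
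\end{proof}

To compare expansions at different cusps modulo $\ell$, we use the integral model of the modular curve and the $q$-expansion principle.

\begin{thm}[{\cite[IV and VII]{DR}, \cite[Chapter 10]{KM}}]\label{thm:model}
Let $M\geq3$ and $R=\Z[1/M,\zeta_M]$. The curve $X(M)$ has a smooth projective model over $R$ with geometrically connected fibers. The cusps extend to disjoint sections, and $q^{1/M}$ is a formal parameter along each. If a modular function for $\Gamma(M)$ is holomorphic on the upper half-plane and its expansions at all cusps lie in $R((q^{1/M}))$, then it is regular on the complement of these sections.
\end{thm}

For the rest of this section, let $m>1$ be odd with $(m,\ell N)=1$. Put $M:=Nm^2$ and $\zeta:=\zeta_m$, and let $m_j$ be the order of $\zeta^j$. Fix a homomorphism from $R$ to $\F:=\overline{\F}_\ell$. Let $K$ be the function field of $X(M)$ over $\F$, embedded in $\F((q^{1/M}))$ by expansion at $\infty$. For $\delta\mid N$ and $j\bmod m$ define the modular function
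\begin{equation}\label{eq:def-D}
	D_{j,\delta}(z):=\zeta^{-j\delta}\,\frac{\Delta(\delta(z+j/m))}{\Delta(\delta z)}=\left(\frac{E(\zeta^{j\delta}q^\delta)}{E(q^\delta)}\right)^{24}
\end{equation}
for $\Gamma(M)$, where $\Delta=\eta^{24}$. For $\gamma\in\SL_2(\Z)$ write
\[
	\smat{\delta m}{\delta j}{0}{m}\gamma=\gamma'\smat{x}{y}{0}{w}, \qquad \gamma'\in\SL_2(\Z),\quad xw=\delta m^2,\quad x>0 .
\]
Then $\Delta(\delta(z+j/m))|_{12}\gamma=(m/w)^{12}\Delta((xz+y)/w)$, which is a unit of $R((q^{1/M}))$. By Theorem~\ref{thm:model}, the function $D_{j,\delta}$ reduces to an element of $K^\times$. Its divisor is supported on the cusps and is the same over $\C$ and over $\F$.

If $\gamma=\smat10c1$ with $c\mid N$, then $x=(\delta(m+jc),mc)=(c,\delta)\,m/m_j$, since $(m,N)=1$. So the order of $D_{j,\delta}$ at the cusp $1/c$, measured in powers of $q$, is
\[
	\frac{(c,\delta)^2}{\delta}\left(m_j^{-2}-1\right).
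\]
For $r\in\Z^I$ let $U_j:=F_r(\zeta^jq)/F_r(q)\in\F[[q]]$. Then $U_j^{24}=\prod_\delta D_{j,\delta}^{r_\delta}\in K$. Extending the valuation at $1/c$ and rescaling it, we obtain a valuation $v_c$ on $K(U_0,\dots,U_{m-1})$ which is trivial on $\F$ and satisfies
\begin{equation}\label{eq:valuation}
	v_c(U_j)=B_c(r)\left(m_j^{-2}-1\right).
\end{equation}

\begin{lem}\label{lem:avoid}
Let $r\neq0$ be holomorphic, and let an integer $s_p$ be given for each prime $p\mid m$. Then there is an $n$ with $\ell\nmid c_r(n)$ such that $n\not\equiv s_p\pmod p$ for every $p\mid m$.
\end{lem}

\begin{proof}
Let $\tau_p$ be the substitution $q\mapsto\zeta_pq$. If there is no such $n$, then $\prod_{p\mid m}(\tau_p-\zeta_p^{s_p})$ annihilates $F_r$ in $\F[[q]]$. Expanding this product and dividing by $F_r$ gives a linear relation among some of the $U_j$, with coefficients in $\F^\times$. It has exactly one term with $m_j=d$ for each squarefree $d\mid m$. Choose $c$ with $B_c(r)>0$. By \eqref{eq:valuation}, the term with the largest $d$ has strictly smaller valuation than every other term, which is impossible.
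\end{proof}

We say that $r$ is \emph{$m$-full} if there are integers $t_p$, one for each prime $p\mid m$, such that $S_m(r)$ contains every class $t$ with $t\not\equiv t_p\pmod p$ for all $p\mid m$. Let
\[
	\cR_m:=\{r\in\Z^I : r\text{ is primitive and }S_m(r)\neq\Z/m\Z\}.
\]
The following proposition uses Theorem~\ref{thm:adic}. We postpone the proof of that theorem to Section~\ref{sec:adic}, where we need only the discussion of \eqref{eq:def-D} and \eqref{eq:valuation}.

\begin{prop}\label{prop:limit}
Every infinite subset of $\cR_m$ contains a sequence
\[
	r_i=a+Q_ib_i, \qquad Q_i\to\infty,
\]
in which the $Q_i$ are powers of $\ell$, the vectors $a$ and $b_i$ lie in $\cR_m$, and none of $a,b_1,b_2,\dots$ is $m$-full.
\end{prop}

\begin{proof}
By compactness, the subset contains distinct elements $r_i$ which converge to some $a\in\Z_\ell^I\setminus\ell\Z_\ell^I$, and for which the sets $S_m(r_i)$ all miss one fixed class. This class is also missed by $S_m(a)$. By Theorem~\ref{thm:adic} we have $a\in\Z^I$, so $a\in\cR_m$. After discarding finitely many terms we may write $r_i=a+Q_ib_i$, with $b_i\in\Z^I$ primitive and $Q_i\to\infty$, and Lemma~\ref{lem:sumset} gives
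\begin{equation}\label{eq:proper}
	S_m(a)+Q_iS_m(b_i)=S_m(r_i)\neq\Z/m\Z .
\end{equation}
Since $0\in S_m(a)$ and $Q_i$ is a unit modulo $m$, it follows that $b_i\in\cR_m$. By Theorem~\ref{thm:adic}, both $a$ and $b_i$ are holomorphic.

Suppose that $a$ is $m$-full, with integers $t_p$ as in the definition, and let $t$ be arbitrary. Lemma~\ref{lem:avoid} provides $n\in S_m(b_i)$ with $t-Q_in\not\equiv t_p\pmod p$ for all $p\mid m$. Then $t-Q_in\in S_m(a)$, so the sumset in \eqref{eq:proper} contains every class. This is a contradiction. If $b_i$ is $m$-full, we reach the same contradiction by choosing $n\in S_m(a)$ with $t-n\not\equiv Q_it_p\pmod p$ for all $p\mid m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:powers}}

In this section $N=1$, $\ell=2$, and $r\geq1$ is odd. Thus $g_r=\eta(3z)^{8r}\in S_{4r}(\Gamma_0(9))$. We first remove the primes $2$ and $3$ from the step. This reduction is due to Radu \cite{Radu:sub}; see also \cite{AK} and \cite[Lemma 2.2]{Andersen}. We include a proof of the case that we need.

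\begin{lem}\label{lem:strip}
Let $m\geq1$. Let $m'$ be the largest divisor of $m$ which is coprime to $6$ if $3\nmid r$, and the largest odd divisor of $m$ if $3\mid r$. Then $S_m(r)$ is the full preimage of $S_{m'}(r)$.
\end{lem}

\begin{proof}
Put $A:=24m$. For $\beta\in\Z$ let
\[
	h_\beta(z):=\frac1A\sum_{j\bmod A}\zeta_A^{-j\beta}g_r(z+j/A)
\]
be the part of $g_r$ supported on exponents congruent to $\beta$ modulo $A$. If $\gamma=\smat{u}{*}{*}{d}\in\Gamma_0(9A^2)$, then
\[
	\smat{1}{j/A}{0}{1}\gamma\smat{1}{-jd^2/A}{0}{1}\in\Gamma_0(9),
\]
and therefore $h_\beta|_{4r}\gamma=h_{\beta u^2}$. In particular $h_\beta\in S_{4r}(\Gamma_1(9A^2))$. The diamond operators preserve the lattice of forms with integer coefficients in this space \cite[\S12.3]{DI}. Applying this to $h_\beta/2$, we see that $h_\beta\equiv0\pmod2$ implies $h_{\beta u^2}\equiv0\pmod2$ for every $u$ coprime to $A$.

By \eqref{eq:g-r}, we have $t\notin S_m(r)$ if and only if $h_{24t+r}\equiv0\pmod2$. Let $t'\equiv t\pmod{m'}$, and put $\beta=24t+r$ and $\beta'=24t'+r$. These integers are odd and congruent modulo $8$. If $3\nmid r$, they are also prime to $3$ and congruent modulo $3$. For each remaining prime $p$, they are congruent modulo the $p$-part of $A$. Hence $\beta'\equiv\beta u^2\pmod A$ for some unit $u$, and the lemma follows.
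\end{proof}

\begin{prop}\label{prop:full}
If $m>1$ is odd and $r>3$ is odd, then $r$ is $m$-full.
\end{prop}

\begin{proof}
If $3\mid r$, let
\[
	g:=\Delta^{r/3}\equiv\sum c_r(n)q^{8n+r/3}\pmod2,
\]
which has level $L=1$. If $3\nmid r$, let $g:=g_r$, which has level $L=9$. In the latter case Lemma~\ref{lem:strip} allows us to assume that $3\nmid m$ (if $m$ is a power of $3$, it gives $S_m(r)=\Z/m\Z$). In both cases $(m,2L)=1$, and every exponent occurring in $g$ modulo $2$ is coprime to $2L$. By Lemma~\ref{lem:hecke}(2), it suffices to find a prime $p\nmid2L$ with $T_pg\not\equiv0\pmod2$.

Suppose that there is none. Then $a_g(pn)\equiv a_g(n/p)\pmod2$ for all $n\geq 1$ and all $p\nmid2L$, where $a_g(n/p)=0$ if $p\nmid n$. So every exponent occurring in $g$ modulo $2$ is a square. Now $c_r(0)=1$ and $c_r(1)=-r$ are odd. If $3\mid r$, then $r/3$ and $r/3+8$ are both squares, which forces $r=3$. If $3\nmid r$, then $r$ and $r+24$ are both squares, so $r=1$ or $r=25$. Finally, $E(q)^{25}\equiv E(q)E(q^8)E(q^{16})\pmod 2$ shows that $c_{25}(2)$ is odd, whereas $24\cdot2+25=73$ is not a square.
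\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
By \eqref{eq:binary}, statement (2) always implies (1). Let $m_0$ be the largest odd divisor of $m$. If (1) holds, then $S_{m_0}(r)\neq\Z/m_0\Z$ by Lemma~\ref{lem:strip}. So we may assume that $m_0>1$ and consider only $r\in\cR_{m_0}$.

The elements of $\cR_{m_0}$ are odd, and they are positive by Theorem~\ref{thm:adic}. By Proposition~\ref{prop:full}, those which are not $m_0$-full lie in $\{1,3\}$. Proposition~\ref{prop:limit} now shows that every infinite subset of $\cR_{m_0}$ contains an integer $a+2^eb$ with $a,b\in\{1,3\}$ and $e\geq1$. Thus all but finitely many elements of $\cR_{m_0}$ have this form. For all sufficiently large $e$, Lemma~\ref{lem:sumset} and \eqref{eq:euler-jacobi} show that $S_m(a+2^eb)$ is the image of $P_a+2^eP_b$ in $\Z/m\Z$. Hence (1) implies (2) for all but finitely many $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KZ}]
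Let $r=a+2^eb$ with $a,b\in\{1,3\}$ and $e\geq 1$. Completing squares shows that each $n\in P_a+2^eP_b$ satisfies
\begin{equation}\label{eq:form}
	24n+r=ax^2+2^eby^2
\end{equation}
for some integers $x,y$.

Let $p\geq5$ be a prime with $p\not\equiv1\pmod{24}$. One of $-1,-2,-3$ is a nonresidue modulo $p$, so we can choose $a$, $b$, and the parity of $e$ to make $-2^eab$ a nonresidue. Then the right side of \eqref{eq:form} is never divisible by $p$ exactly once. For $p=3$, take $a=b=3$ and $e$ even; the same is then true of $8n+r/3=x^2+2^ey^2$. These are the families of \cite{KZ}, and they give congruences of step $m$ whenever $p^2\mid m$.

Conversely, suppose that $m$ is not divisible by the square of any odd prime $p\not\equiv 1\pmod{24}$. By Theorem~\ref{thm:powers}, it suffices to show that $P_a+2^eP_b$ meets every class modulo $m$. By the Chinese remainder theorem we may treat each prime $p\mid m$ separately.
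\begin{itemize}
\item For $p=2$, each of $x(3x-1)/2$ and $x(x+1)/2$ maps $\Z_2$ onto $\Z_2$.
\item For $p=3$ we need only work modulo $3$, and $\{0,1\}+2^e\{0,1\}$ meets every class.
\item For $p\geq5$, the variables $x,y$ in \eqref{eq:form} are arbitrary modulo powers of $p$. A nondegenerate binary form represents every class modulo $p$. If $p\equiv1\pmod{24}$, then $-2^eab$ is a square in $\Z_p^\times$, so the form is equivalent to $xy$ and represents all of $\Z_p$.
\end{itemize}
This proves the first assertion.

If $E^r$ is $p^2$-even, then some class modulo $p^2$ contains only finitely many $n$ with $c_r(n)$ odd. It remains to see that it contains none. By Lemma~\ref{lem:hecke}(1), there are infinitely many primes $p'\equiv1\pmod{24p^2}$ with $T_{p'}g_r\equiv0\pmod2$. If $c_r(n)$ is odd and $24n'+r=(p')^2(24n+r)$, then $c_r(n')$ is odd and $n'\equiv n\pmod{p^2}$. So a class containing one odd coefficient contains infinitely many, and the second assertion follows from the first.
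\end{proof}

\section{Proof of Theorem~\ref{thm:quotients}}

We return to arbitrary $\ell$ and $N$, and we suppose that $(m,6\ell N)=1$. Since $c_r(0)=1$, we may assume that $m>1$. Let $\cE_0$ be the set of elements of $\cR_m$ which are not $m$-full.

\begin{prop}\label{prop:finite}
The set $\cE_0$ is finite. If $\ell$ is odd, then its elements have non-integral weight.
\end{prop}

We first deduce the theorem. By Proposition~\ref{prop:limit}, the set $\cE_1$ of elements of $\cR_m$ which are not of the form $a+Qb$ with $a,b\in\cE_0$ is finite. Put $\cE:=\cE_0\cup\cE_1\cup\{0\}$. Its elements are holomorphic by Theorem~\ref{thm:adic}. Since $S_m(\ell r)=\ell S_m(r)$, every nonzero $r$ with a congruence of step $m$ is a power of $\ell$ times an element of $\cR_m$. This proves the first assertion. If $\ell$ is odd and $a,b\in\cE_0$, then $a+Qb$ has integral weight. So the elements of $\cR_m$ of non-integral weight lie in $\cE_1$, which proves the second.

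\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $r\in\cR_m$. Then $r$ is primitive and holomorphic. Suppose that $g_r$ is defined and that $T_pg_r$ is nonconstant modulo $\ell$ for some prime $p\nmid6\ell N$. By Lemma~\ref{lem:hecke}(2) and \eqref{eq:g-r}, the set $S_m(r)$ contains every $t$ with $(24t+B(r),m)=1$, so $r$ is $m$-full.

Let $\ell$ be odd. If $r$ has integral weight, then Lemma~\ref{lem:hecke}(1) supplies such a prime $p$. So the elements of $\cE_0$ have non-integral weight. If $\cE_0$ were infinite, Proposition~\ref{prop:limit} would give $a,b\in\cE_0$ with $a+Qb\in\cE_0$. But $a+Qb$ has integral weight.

Now let $\ell=2$ and $r\in\cE_0$, and write $g=g_r$. By the first paragraph, $a_g(pn)\equiv a_g(n/p)\pmod2$ for all $n\geq1$ and all primes $p\nmid6N$. As $g$ is nonconstant modulo $2$, this has two consequences. First, $c_r(n)$ is odd for infinitely many $n$. Second, if $n\geq1$ and $c_r(n)$ is odd, then
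\begin{equation}\label{eq:thin}
	24n+B(r)\in\Sigma:=\{dx^2 : d\mid6N,\ d,x\geq1\}.
\end{equation}
Let $J$ be the number of positive divisors of $6N$. An interval of fixed length contains at most $J$ elements of $\Sigma$ once its left endpoint is large enough.

Suppose that $\cE_0$ is infinite. By Proposition~\ref{prop:limit} there is an $a\in\cE_0$ such that $r=a+Qb\in\cE_0$ for arbitrarily large $Q$ and suitable $b\in\cE_0$. Choose $n_0<\dots<n_{2J}$ with every $c_a(n_j)$ odd, and take $Q>n_{2J}$. Let $v\geq1$ be minimal with $c_b(v)$ odd. By \eqref{eq:frobenius},
\[
	c_r(Qv+n_j)\equiv c_a(Qv+n_j)+1\pmod2 \qquad(0\leq j\leq2J).
\]
So one of the sequences $c_r$ and $c_a$ is odd at $J+1$ or more of the indices $Qv+n_j$. Since $B(r)$ and $B(a)$ are nonnegative, \eqref{eq:thin} gives $J+1$ elements of $\Sigma$ in an interval of length $24n_{2J}$ whose left endpoint is at least $24Q$. This is impossible for large $Q$.
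\end{proof}

\section{Products with $\ell$-adic exponents}\label{sec:adic}

Here we prove Theorem~\ref{thm:adic}. We may assume that $m>1$, and we keep the notation $\zeta$, $M$, $\F$, $K$, and $D_{j,\delta}$ of Section~\ref{sec:prelim}. If $t\notin S_m(\lambda)$, then
\begin{equation}\label{eq:relation}
	\sum_{j\bmod m}\zeta^{-jt}\,\frac{F_\lambda(\zeta^jq)}{F_\lambda(q)}=0 \qquad\text{in }\F[[q]].
\end{equation}
Put $\mu:=\ell^3\lambda/24$, which lies in $\Z_\ell^I$ for every prime $\ell$, and define
\[
	W_j:=\left(\frac{F_\lambda(\zeta^jq)}{F_\lambda(q)}\right)^{\ell^3}=\prod_{\delta\mid N}D_{j,\delta}^{\mu_\delta}\in1+q\F[[q]].
\]

\begin{prop}\label{prop:ratio}
If $W_0,\dots,W_{m-1}$ are linearly dependent over $K$, then $W_i/W_j\in K$ for some $i\not\equiv j\pmod m$.
\end{prop}

\begin{prop}\label{prop:integral}
If $W_i/W_j\in K$ for some $i\not\equiv j\pmod m$, then $\lambda\in\Z^I$.
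\end{prop}

Granting these, we finish the proof. Raising \eqref{eq:relation} to the power $\ell^3$ gives a nontrivial linear relation among the $W_j$, so $\lambda\in\Z^I$. Now \eqref{eq:relation} reads $\sum\zeta^{-jt}U_j=0$, where $U_j$ is formed with $r=\lambda$. If $B_c(\lambda)<0$ for some $c\mid N$, then \eqref{eq:valuation} gives $v_c(U_j)>0$ for all $j\not\equiv0\pmod m$, while $U_0=1$. This contradicts the relation. Hence $\lambda$ is holomorphic.

For the proofs of the propositions, choose a uniformizer $x\in K$ at $\infty$, so that $\F((q^{1/M}))=\F((x))$. The $Q$th powers in this field form the subfield $\F((x^Q))$, over which $1,x,\dots,x^{Q-1}$ is a basis. Since $[K:K^Q]=Q$, the same elements form a basis of $K$ over $K^Q$. It follows that
\begin{equation}\label{eq:Q-powers}
	K\cap\F((x^Q))=K^Q .
\end{equation}
Let $\partial^{(h)}$ be the Hasse derivative on $\F((x))$, given by $\partial^{(h)}x^n=\binom nhx^{n-h}$. For $h<Q$ it is $\F((x^Q))$-linear, so the basis above shows that $\partial^{(h)}K\subseteq K$.

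\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
Take a relation with as few terms as possible and divide by one of its terms. We obtain
\[
	1+\sum_{i}w_i=0, \qquad w_i\in K^\times\cdot W_i/W_j,
\]
where $i$ runs over a nonempty set of indices different from $j$. For every $Q$, the vector $\mu$ is congruent modulo $Q$ to an integer vector, so each $w_i$ is an element of $K^\times$ times an element of $\F((x^Q))$. Taking $Q>h$, we find that $\partial^{(h)}w_i\in Kw_i$. For $h\geq1$, applying $\partial^{(h)}$ to the relation removes its first term. By minimality, $\partial^{(h)}w_i=0$ for all $i$ and all $h\geq1$. Thus $w_i\in\F$, and $W_i/W_j\in K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integral}]
Let $W:=W_i/W_j$. Over $\C$, set
\[
	H_\delta:=\frac{E(\zeta^{i\delta}q^\delta)}{E(\zeta^{j\delta}q^\delta)}=1+(\zeta^{j\delta}-\zeta^{i\delta})q^\delta+\cdots\in\Z[\zeta][[q]].
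\]
Let $Z_\delta$ be the divisor of $H_\delta^{24}=D_{i,\delta}/D_{j,\delta}$ on $X(M)$. It is supported on the cusps, and it is the same over $\C$ and over $\F$. Since $(m,N)=1$ we have $\zeta^{i\delta}\neq\zeta^{j\delta}$. So the series $H_\delta$ are multiplicatively independent modulo constants, and the divisors $Z_\delta$ are linearly independent over $\Q$.

We first show that $\mu$ is rational. Given $Q$, choose $\mu'\in\Z^I$ with $\mu'\equiv\mu\pmod Q$. By \eqref{eq:Q-powers}, the quotient of $W$ by $\prod(D_{i,\delta}/D_{j,\delta})^{\mu'_\delta}$ lies in $K^Q$. Taking divisors and letting $Q\to\infty$, we obtain
\[
	\dv(W)=\sum_{\delta\mid N}\mu_\delta Z_\delta
\]
as divisors with coefficients in $\Z_\ell$. The left side has integer coefficients and the $Z_\delta$ are independent, so $\mu\in\Q^I$. Let $d$ be the least common denominator of the $\mu_\delta$. It is prime to $\ell$.

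Next we lift $W$ to characteristic zero. Regard $Z:=\dv(W)$ as a cuspidal divisor over $\C$. Then $dZ$ is the divisor of $\prod H_\delta^{24d\mu_\delta}$, so $Z$ defines a point of order dividing $d$ on the Jacobian of $X(M)$. This point reduces to zero over $\F$. By Theorem~\ref{thm:model} the Jacobian has good reduction, so reduction is injective on its $d$-torsion. Hence $Z$ is the divisor of a modular function $G$ for $\Gamma(M)$ over $\C$. As $Z$ has multiplicity zero at $\infty$, we may normalize so that $G(\infty)=1$. Then
\[
	G=\prod_{\delta\mid N}H_\delta^{\nu_\delta}\in\Q(\zeta)[[q]], \qquad \nu:=24\mu=\ell^3\lambda .
\]

The product of $G$ with a large power of $\Delta$ is a cusp form for $\Gamma(M)$, so the coefficients of $G$ have bounded denominators \cite[Theorem 3.52]{Shimura}. Let $\mathfrak p$ be a prime of $\Q(\zeta)$ above a rational prime $p$. On series with bounded denominators, the least $\mathfrak p$-adic valuation of a coefficient is additive under multiplication. Since $G^d\in1+q\Z[\zeta][[q]]$, it follows that $G$ is $\mathfrak p$-integral.

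Suppose that some $\nu_\delta$ is not $p$-integral, and take $\delta$ minimal with this property. The factors $H_{\delta'}^{\nu_{\delta'}}$ with $\delta'<\delta$ are $\mathfrak p$-integral and have constant term $1$. Dividing $G$ by them and taking the coefficient of $q^\delta$, we find that $\nu_\delta(\zeta^{j\delta}-\zeta^{i\delta})$ is $\mathfrak p$-integral. Therefore
\[
	v_{\mathfrak p}(1-\xi)\geq v_{\mathfrak p}(p), \qquad \xi:=\zeta^{(i-j)\delta}\neq1 .
\]
But $v_{\mathfrak p}(1-\xi)=0$ unless the order of $\xi$ is a power of $p$. In that case $p$ is odd, because $m$ is odd, and $v_{\mathfrak p}(1-\xi)\leq v_{\mathfrak p}(p)/(p-1)$. Either way we have a contradiction. Thus $\ell^3\lambda\in\Z^I$, and since $\lambda\in\Z_\ell^I$ we conclude that $\lambda\in\Z^I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
S.~Ahlgren and B.~Kim, \emph{Mock theta functions and weakly holomorphic modular forms modulo $2$ and $3$}, Math. Proc. Cambridge Philos. Soc. \textbf{158} (2015), 111--129.

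\bibitem{Andersen}
N.~Andersen, \emph{Classification of congruences for mock theta functions and weakly holomorphic modular forms}, Q. J. Math. \textbf{65} (2014), 781--805.

\bibitem{DR}
P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in Modular Functions of One Variable II, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem{DS}
P.~Deligne and J.-P.~Serre, \emph{Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 507--530.

\bibitem{Derksen}
H.~Derksen, \emph{A Skolem--Mahler--Lech theorem in positive characteristic and finite automata}, Invent. Math. \textbf{168} (2007), 175--224.

\bibitem{DI}
F.~Diamond and J.~Im, \emph{Modular forms and modular curves}, in Seminar on Fermat's Last Theorem, CMS Conf. Proc. \textbf{17}, Amer. Math. Soc., 1995, 39--133.

\bibitem{KM}
N.~M.~Katz and B.~Mazur, \emph{Arithmetic Moduli of Elliptic Curves}, Ann. of Math. Stud. \textbf{108}, Princeton Univ. Press, 1985.

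\bibitem{KZ}
W.~J.~Keith and F.~Zanello, \emph{Parity of the coefficients of certain eta-quotients, III: two special classes}, arXiv:2404.15716.

\bibitem{MFP}
M.~Mend\`es France and A.~J.~van der Poorten, \emph{Automata and the arithmetic of formal power series}, Acta Arith. \textbf{46} (1986), 211--214.

\bibitem{Ono}
K.~Ono, \emph{The Web of Modularity}, CBMS Regional Conf. Ser. in Math. \textbf{102}, Amer. Math. Soc., 2004.

\bibitem{Radu:sub}
C.-S.~Radu, \emph{A proof of Subbarao's conjecture}, J. Reine Angew. Math. \textbf{672} (2012), 161--175.

\bibitem{Radu:ao}
C.-S.~Radu, \emph{Proof of a conjecture by Ahlgren and Ono on the non-existence of certain partition congruences}, Trans. Amer. Math. Soc. \textbf{365} (2013), 4881--4894.

\bibitem{Serre}
J.-P.~Serre, \emph{Divisibilit\'e de certaines fonctions arithm\'etiques}, Enseign. Math. (2) \textbf{22} (1976), 227--260.

\bibitem{Shimura}
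G.~Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton Univ. Press, 1971.

\end{thebibliography}

\end{document}
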